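\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Sharp spectral gaps for even log-concave perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that multiplying a product of log-concave Gaussian mixtures by an even log-concave function never increases its Poincar\'e constant. In particular, every even log-concave perturbation of the symmetric exponential measure on $\RR^n$ has Poincar\'e constant at most $4$. This is optimal and answers a question of Barthe and Klartag. For the densities $\exp(-\|x\|_p^p)$ we find the worst constant for every $p\ge1$ and every $n$, and we settle the equality case for $1\le p<2$. The main tool is a new family of weighted Poincar\'e inequalities for even log-concave perturbations of the Gaussian measure.
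\end{abstract}

\section{Introduction}

Bayesian versions of the LASSO give rise to the probability measures
\[ d\nu^{n,Q}(x)=\frac1Z e^{-\|x\|_1-Q(x)}\,dx \]
on $\RR^n$, with $Q$ a non-negative quadratic form. The relaxation time of the corresponding Langevin diffusion is the Poincar\'e constant. For a probability measure $\mu$, this is the smallest number $C_P(\mu)$ such that
\[ \Var_\mu(f)\le C_P(\mu)\int|\nabla f|^2d\mu \]
for every locally Lipschitz $f$, with the convention that $\Var_\mu(f)=+\infty$ when $f\notin L^2(\mu)$.

Let $\nu_p$ be the probability measure on $\RR$ with density proportional to $e^{-|t|^p}$. Then $\nu^{n,0}$ is a power of $\nu_1$, so $C_P(\nu^{n,0})=C_P(\nu_1)=4$. Gadat asked whether $C_P(\nu^{n,Q})$ is bounded independently of $Q$, and Barthe and Klartag \cite{BK} asked further whether $Q=0$ is the worst case. Their main theorem gives the bound $C(\log n)^{(2-p)/p}$ for all even log-concave perturbations of $\nu_p^n$, where $1\le p\le 2$ and $n\ge2$.

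The logarithm can now be removed by means of the recent solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture. As we recall in Section~\ref{sec:back}, this gives $C_P(\nu^{n,Q})\le 50$, and even the best possible KLS constant would not give less than $8$. We obtain the exact bound by an argument which is independent of those developments.

\begin{theo}\label{th:p}
Let $n\ge1$ and $1\le p\le2$. For an even convex function $F:\RR^n\to\RR$, let $\mu$ be the probability measure with density proportional to $e^{-\|x\|_p^p-F(x)}$. Then
\[ C_P(\mu)\le C_P(\nu_p)\le 4. \]
When $p<2$, we have $C_P(\mu)=C_P(\nu_p)$ if and only if $F$ is independent of one of the coordinates.
\end{theo}

Thus $C_P(\nu^{n,Q})\le4$, with equality exactly when $Q$ vanishes on a coordinate axis.

The inequality is an instance of a general monotonicity principle. Write $\gamma$ for the standard Gaussian density on $\RR$ and $\gamma_\sigma(t)=\gamma(t/\sigma)/\sigma$. In this paper a \emph{Gaussian mixture} is a probability measure on $\RR$ with a bounded density
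\[ \vphi(t)=\int_0^\infty\gamma_\sigma(t)\,dm(\sigma), \]
where $m$ is a probability measure on $(0,\infty)$. Given probability measures $\mu_1,\dots,\mu_n$ on $\RR$ and $\rho:\RR^n\to[0,\infty)$, we follow \cite{BK} and set
\[ d\mu^{n,\rho}(x)=\rho(x)\prod_{i=1}^nd\mu_i(x_i). \]
The function $\rho$ is always normalized so that this is a probability measure.

\begin{theo}\label{th:GM}
Let $\mu_1,\dots,\mu_n$ be log-concave Gaussian mixtures and let $\rho$ be even and log-concave. Then for every locally Lipschitz $f$,
\begin{equation}\label{eq:main}
\Var_{\mu^{n,\rho}}(f)\le\sum_{i=1}^nC_P(\mu_i)\int(\partial_if)^2d\mu^{n,\rho}.
\end{equation}
In particular $C_P(\mu^{n,\rho})\le\max_iC_P(\mu_i)=C_P(\mu^{n,1})$.
\end{theo}

In \cite{BK} the last inequality is proved with an additional factor $1+C\log n$. Without that factor it was known for unconditional $\rho$ \cite{BK} and in dimension one \cite{RBI}. Neither the evenness of $\rho$ nor the log-concavity of the mixtures can be omitted, as we explain in Section~\ref{sec:ex}.

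For $p>2$ the measure $\nu_p$ is not a Gaussian mixture, and an example in \cite{BK} shows that a factor $n^{1-2/p}$ may be lost. A classical comparison argument shows that nothing worse happens, which completes the picture.

\begin{corollary}\label{cor:all}
For all $n\ge1$ and $1\le p<\infty$,
\[ \sup_\rho C_P(\nu_p^{n,\rho})=n^{\max(0,\,1-2/p)}\,C_P(\nu_p), \]
where the supremum is over even log-concave functions $\rho$.
\end{corollary}

As in \cite{BK}, which builds on \cite{ENT} and \cite{K09}, we reduce to odd functions and condition on the variances of the mixtures. At that point \cite{BK} applies the Brascamp--Lieb inequality, which produces unbounded weights. We use instead the weighted inequalities of Section~\ref{sec:gauss}. They contain one free function per coordinate, and these functions can be chosen so that nothing is lost on averaging over the variances. This is done in Section~\ref{sec:prod}. Routine approximations are collected in the Appendix.

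\section{Even perturbations of the Gaussian measure}\label{sec:gauss}

\subsection{Background}\label{sec:back}

The KLS conjecture asserts that $C_P(\mu)\le\kappa\|\mathrm{Cov}(\mu)\|_{op}$ for all log-concave $\mu$, with $\kappa$ universal. Klartag \cite{K23} obtained $\kappa=O(\log n)$ and Letwin \cite{Let} obtained $\kappa=O(\sqrt{\log n})$. Dimension-free bounds were then given by Bizeul, Klartag and Lehec \cite{BKL}, by Song and Zhang (see the accounts in \cite{BaK,BKL}), and by Balasubramanian and Kasiviswanathan \cite{BaK}, who have $\kappa=25$.

For Gaussian mixtures, $\mathrm{Cov}(\mu^{n,\rho})\le\mathrm{Cov}(\mu^{n,1})$ by \cite[Section 3.3]{BK}. Hence $C_P(\mu^{n,\rho})\le25\max_i\Var(\mu_i)$ in the setting of Theorem~\ref{th:GM}, which is the best earlier bound known to us. Now $\Var(\nu_1)=2$, while the one-sided exponential law forces $\kappa\ge4$. This explains the numbers $50$ and $8$ above. Other perturbation estimates with Bayesian applications are in \cite{CG}.

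We shall use the following reduction, which originates in \cite{K09}.

\begin{theo}[{\cite[Theorem 3]{BK}}]\label{th:odd}
If a probability measure on $\RR^n$ has an even log-concave density, then its Poincar\'e constant is the best constant in the Poincar\'e inequality for odd locally Lipschitz functions.
\end{theo}

We also need two standard facts about a probability measure $dM=e^{-\Phi}dx$ with $\Phi$ smooth and convex, and its operator $L=\Delta-\langle\nabla\Phi,\nabla\rangle$; see \cite{CFM}. First, for $u\in C_c^\infty(\RR^n)$,
\begin{equation}\label{eq:bochner}
\int(Lu)^2dM=\sum_{i=1}^n\int|\nabla\partial_iu|^2dM+\int\langle D^2\Phi\,\nabla u,\nabla u\rangle\,dM .
\end{equation}
Second, the functions $Lu$ with $u\in C_c^\infty(\RR^n)$ are dense among the mean-zero functions of $L^2(M)$ \cite[Lemma 3]{CFM}.

\subsection{An inequality on parallel slices}

Let $\gamma^d$ denote the standard Gaussian measure on $\RR^d$. We write points of $\RR^n$ as $(t,z)\in\RR\times\RR^{n-1}$. The next lemma says that a derivative of a convex function \emph{across} a slice is controlled by the Dirichlet energy \emph{inside} the slice. It is close in spirit to the HWI inequality \cite{OV,CE}. The proof uses the Alexandrov--Bakelman--Pucci method, in the form surveyed by Cabr\'e \cite{Cab}.

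\begin{lemma}\label{lem:slice}
Let $F:\RR^n\to\RR$ be smooth, convex and bounded from below. Set $dM_t(z)=e^{-F(t,z)}d\gamma^{n-1}(z)$ and $Z(t)=M_t(\RR^{n-1})$. Then for all $t,a\in\RR$ and $v\in C_c^\infty(\RR^{n-1})$,
\[ \int\Big(a\,\partial_1F(t,z)\,v^2+|\nabla v|^2\Big)dM_t\ \ge\ \frac12\log\frac{Z(t-2a)}{Z(t)}\int v^2dM_t. \]
\end{lemma}

\begin{proof}
For $n=1$ this is the convexity of $F$. Let $n\ge2$. Write $e^{-\Psi_0}$ and $e^{-\Psi_1}$ for the Lebesgue densities of $M_t$ and $M_{t-2a}$, and set $U(z)=2a\,\partial_1F(t,z)$. Since $F$ lies above its tangent plane at $(t,z)$, for all $z,\xi\in\RR^{n-1}$ we have
\begin{equation}\label{eq:tangent}
\Psi_1(z+\xi)\ge\Psi_0(z)-U(z)+\langle\nabla\Psi_0(z),\xi\rangle+\tfrac12|\xi|^2 .
\end{equation}
Let $B$ be an open ball containing the support of $v$. Let $\lambda$ be the lowest Dirichlet eigenvalue on $B$ of the form $\int(2|\nabla v|^2+Uv^2)\,dM_t$ in $L^2(M_t)$. It suffices to show that $Z(t-2a)\le e^\lambda Z(t)$.

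The first eigenfunction $v_0$ is smooth on $\overline B$, positive in $B$ and zero on $\partial B$. It solves
\[ -2\Delta v_0+2\langle\nabla\Psi_0,\nabla v_0\rangle+Uv_0=\lambda v_0 . \]
In terms of $\theta=-2\log v_0$, this equation reads
\[ U=\lambda-\Delta\theta+\langle\nabla\Psi_0,\nabla\theta\rangle+\tfrac12|\nabla\theta|^2 . \]
Put $T(z)=z+\nabla\theta(z)$. Taking $\xi=\nabla\theta(z)$ in \eqref{eq:tangent} gives
\begin{equation}\label{eq:T}
\Psi_1(T(z))\ge\Psi_0(z)-\lambda+\Delta\theta(z),\qquad z\in B.
\end{equation}
Let $\Gamma=\{z\in B;\ \mathrm{Id}+D^2\theta(z)\ge0\}$. The function $\theta$ tends to $+\infty$ at $\partial B$. Hence, for every $y\in\RR^{n-1}$, the function $\theta(z)+|z-y|^2/2$ attains its minimum at some $z\in B$. This point lies in $\Gamma$ and satisfies $T(z)=y$. Thus $T(\Gamma)=\RR^{n-1}$.

On $\Gamma$ we have $0\le\det(\mathrm{Id}+D^2\theta)\le e^{\Delta\theta}$. By the area formula and \eqref{eq:T},
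\[ Z(t-2a)\le\int_\Gamma e^{-\Psi_1(T(z))}\det\big(\mathrm{Id}+D^2\theta(z)\big)\,dz\le e^\lambda\int_\Gamma e^{-\Psi_0}\le e^\lambda Z(t).\qedhere \]
\end{proof}

\subsection{Weighted Poincar\'e inequalities}

Let $\vphi$ be an even, positive, continuous probability density on $\RR$. We call $g:\RR\to\RR$ \emph{admissible for $\vphi$} if it is odd and $C^1$, with $g'(0)>0$ and $\int|g|\vphi<\infty$, and if $g(t)/t$ is non-decreasing on $(0,\infty)$. In this case $g'(t)\ge g(t)/t\ge g'(0)$, and we define the continuous even weight
\begin{equation}\label{eq:w}
w_{g,\vphi}(t)=\frac1{g'(t)\vphi(t)}\int_{|t|}^\infty g(u)\vphi(u)\,du .
\end{equation}
These weights appear in the variational formula of Chen and Wang \cite{CW} for the spectral gap on the line. We show that they remain valid in $\RR^n$ after any even log-concave perturbation.

For $g$ admissible for $\gamma$, set
\[ h(t)=\frac1{\gamma(t)}\int_t^\infty g\gamma,\qquad k(t)=\frac{h'(t)}{h(t)}=t-\frac{g(t)}{h(t)} . \]
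The function $h$ is even, positive and $C^2$, so $k$ is odd and $C^1$. Differentiating $h'=th-g$ gives
\begin{equation}\label{eq:riccati}
1+tk-k'-k^2=\frac{h+th'-h''}{h}=\frac{g'}{h}=\frac1{w_{g,\gamma}} .
\end{equation}
For $t>0$ we have $\int_t^\infty g\gamma\ge\frac{g(t)}t\int_t^\infty u\gamma(u)\,du=\frac{g(t)}t\gamma(t)$. Therefore
\begin{equation}\label{eq:k}
0\le k(t)<t\qquad(t>0),
\end{equation}
and $k(t)>0$ unless $g(u)/u$ is constant on $[t,\infty)$.

\begin{proposition}\label{prop:gauss}
Let $dM=\rho\,d\gamma^n$ be a probability measure, with $\rho$ even and log-concave. Let $g_1,\dots,g_n$ be admissible for $\gamma$ and put $w_i=w_{g_i,\gamma}$. Then for every locally Lipschitz $f$,
\begin{equation}\label{eq:gauss}
\Var_M(f)\le\sum_{i=1}^n\int w_i(x_i)(\partial_if)^2dM .
\end{equation}
If $\rho$ is everywhere positive, then $w_i$ may be replaced by $\widetilde w_i=w_i/(1+w_iD_i)$, where
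\[ D_i(t)=\frac12\log\frac{Z_i(t-2k_i(t))}{Z_i(t)}\ge0 . \]
Here $k_i$ is the function $k$ associated with $g_i$, and $Z_i(t)$ is the integral of $\rho$ over $\{x_i=t\}$ with respect to $\gamma^{n-1}$.
\end{proposition}

\begin{proof}
The function $Z_i$ is even, and it is log-concave by Pr\'ekopa's theorem. So it is non-increasing in $|t|$. By \eqref{eq:k} we have $|t-2k_i(t)|\le|t|$, whence $D_i\ge0$.

Assume first that $\rho=e^{-F}$ with $F$ smooth. We claim the Hardy-type inequality
\begin{equation}\label{eq:hardy}
\int\frac{v^2}{\widetilde w_i(x_i)}\,dM\le\int\big(v^2+|\nabla v|^2\big)dM,\qquad v\in C_c^\infty(\RR^n).
\end{equation}
We may take $i=1$, and we write $k=k_1(x_1)$. Expand $\int(\partial_1v-kv)^2dM\ge0$ and integrate the term $-k\,\partial_1(v^2)$ by parts. This gives
\[ \int(\partial_1v)^2dM\ge\int\big(x_1k-k'-k^2\big)v^2dM+\int k\,\partial_1F\,v^2dM . \]
Next, apply Lemma~\ref{lem:slice} to $v(t,\cdot)$ with $a=k_1(t)$, and integrate against $\gamma(t)\,dt$:
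\[ \int k\,\partial_1F\,v^2dM+\sum_{j\ge2}\int(\partial_jv)^2dM\ge\int D_1(x_1)\,v^2dM . \]
Adding the two inequalities and using \eqref{eq:riccati} proves \eqref{eq:hardy}.

The potential of $M$ has Hessian at least $\mathrm{Id}$. Thus for $u\in C_c^\infty(\RR^n)$, formula \eqref{eq:bochner} and inequality \eqref{eq:hardy} with $v=\partial_iu$ yield
\[ \int(Lu)^2dM\ge\sum_i\int\Big(|\nabla\partial_iu|^2+(\partial_iu)^2\Big)dM\ge\sum_i\int\frac{(\partial_iu)^2}{\widetilde w_i(x_i)}\,dM . \]
For $f\in C_c^\infty(\RR^n)$, integration by parts and the Cauchy--Schwarz inequality now give
\[ -\int f\,Lu\,dM=\sum_i\int\partial_if\,\partial_iu\,dM\le\Big(\sum_i\int\widetilde w_i(x_i)(\partial_if)^2dM\Big)^{1/2}\|Lu\|_{L^2(M)} . \]
Letting $-Lu$ tend to $f-\int f\,dM$ in $L^2(M)$, we obtain \eqref{eq:gauss} with the weights $\widetilde w_i\le w_i$.

For general $\rho$ and $f\in C_c^\infty(\RR^n)$, approximate $\rho$ as in (A1) of the Appendix and use dominated convergence. When $\rho$ is positive the functions $Z_i$ converge pointwise, hence so do the weights $\widetilde w_i$. Finally, $w_i\gamma\le g_i'(0)^{-1}\int_0^\infty g_i\gamma$ and $\rho\le\rho(0)$, so $\int_{|x|\le R}w_i(x_i)\,dM=O(R)$. By (A2), the inequalities extend to all locally Lipschitz $f$.
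\end{proof}

The refined weights $\widetilde w_i$ will only be needed for the equality case.

\section{Perturbed products}\label{sec:prod}

\subsection{Gaussian mixtures}

The product $w_{g,\vphi}\,\vphi$ is linear in $\vphi$. For this reason Proposition~\ref{prop:gauss} passes to mixtures with no loss.

\begin{theo}\label{th:weight}
For $i=1,\dots,n$, let $\mu_i$ be a Gaussian mixture with density $\vphi_i$, and let $g_i$ be admissible for $\vphi_i$. Let $\rho$ be even and log-concave. Then for every odd locally Lipschitz $f$,
\[ \int f^2d\mu^{n,\rho}\le\sum_{i=1}^n\int w_{g_i,\vphi_i}(x_i)(\partial_if)^2d\mu^{n,\rho} . \]
\end{theo}

\begin{proof}
Let $m_i$ be the mixing measure of $\mu_i$ and $m=m_1\otimes\dots\otimes m_n$. Then $\mu^{n,\rho}=\int M_\sigma\,dm(\sigma)$, where $dM_\sigma=\rho(x)\prod_i\gamma_{\sigma_i}(x_i)\,dx$ is a finite even measure. By Tonelli's theorem, for $m$-almost every $\sigma$ each $g_i$ is admissible for $\gamma_{\sigma_i}$. In that case $g_i(\sigma_i\,\cdot)$ is admissible for $\gamma$, and
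\[ w_{g_i,\gamma_{\sigma_i}}(\sigma_iy)=\sigma_i^2\,w_{g_i(\sigma_i\cdot),\gamma}(y). \]
Apply Proposition~\ref{prop:gauss} in the variables $y_i=x_i/\sigma_i$. Since $f$ is odd and $M_\sigma$ is even,
\begin{equation}\label{eq:fibre}
\int f^2dM_\sigma\le\sum_i\int w_{g_i,\gamma_{\sigma_i}}(x_i)(\partial_if)^2dM_\sigma .
\end{equation}
Now integrate with respect to $m$, and note that $\int w_{g_i,\gamma_s}\gamma_s\,dm_i(s)=w_{g_i,\vphi_i}\vphi_i$ by \eqref{eq:w}.
\end{proof}

The choice $g_i(t)=t$ gives the weighted inequality of \cite[Section 3.3]{BK}. The next lemma provides a better choice.

\begin{lemma}\label{lem:1d}
Let $\eta$ be a probability measure on $\RR$ with an even, positive, continuous density $\vphi$, and let $C_P(\eta)<C<\infty$. Then there is an odd $C^1$ function $g\in L^2(\eta)$, positive on $(0,\infty)$, such that
\begin{equation}\label{eq:g}
g'(t)=1+\frac1{C\vphi(t)}\int_{|t|}^\infty g\vphi .
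\end{equation}
If $\eta$ is a Gaussian mixture, then $g$ can be chosen admissible for $\vphi$, and $w_{g,\vphi}\le C$.
\end{lemma}

\begin{proof}
Norms are taken in $L^2(\eta)$. Let $g\in L^2(\eta)$ be odd and non-negative on $(0,\infty)$. Define $Kg$ to be the odd function with
\[ (Kg)'(t)=\frac1{\vphi(t)}\int_{|t|}^\infty g\vphi . \]
Let $u_R$ be the continuous function equal to $Kg$ on $[-R,R]$ and constant on either side. By Fubini's theorem, $\int(u_R')^2d\eta=\int u_R\,g\,d\eta$. Since $u_R$ is odd, $\|u_R\|^2\le C_P(\eta)\|u_R\|\|g\|$. Letting $R\to\infty$ gives $\|Kg\|\le C_P(\eta)\|g\|$.

The function $g_0(t)=t$ lies in $L^2(\eta)$, because $C_P(\eta)<\infty$. So the series $g=\sum_{j\ge0}C^{-j}K^jg_0$ converges in $L^2(\eta)$. Its terms are odd and non-decreasing, hence it converges everywhere. By monotone convergence $g=g_0+Kg/C$. This shows that $g$ is $C^1$ and satisfies \eqref{eq:g}.

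Suppose that $\eta$ is a Gaussian mixture. Then $s\mapsto\vphi(\sqrt s)$ is a Laplace transform, hence log-convex. So $\vphi(\sqrt{t^2+s})/\vphi(t)$ is non-decreasing in $t\ge0$, for each $s\ge0$. For any $u$ to which $K$ applies, a change of variables gives
\[ (Ku)'(t)=\frac12\int_0^\infty\frac{u(\sqrt{t^2+s})}{\sqrt{t^2+s}}\cdot\frac{\vphi(\sqrt{t^2+s})}{\vphi(t)}\,ds . \]
If $u(t)/t$ is non-decreasing on $(0,\infty)$, it follows that $Ku$ is convex there, and so $Ku(t)/t$ is non-decreasing as well. By induction all the $K^jg_0$ have this property, hence so does $g$. Thus $g$ is admissible, and $w_{g,\vphi}=C(g'-1)/g'\le C$ by \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GM}]
The constants $C_P(\mu_i)$ are finite by log-concavity \cite{Bob}. The hypotheses and \eqref{eq:main} are invariant under dilations of the coordinates, so we may assume that $C_P(\mu_i)=1$ for all $i$. Let $C>1$. By Lemma~\ref{lem:1d} and Theorem~\ref{th:weight},
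\[ \int f^2d\mu^{n,\rho}\le C\int|\nabla f|^2d\mu^{n,\rho} \]
for all odd locally Lipschitz $f$. The measure $\mu^{n,\rho}$ is even and log-concave, so Theorem~\ref{th:odd} gives $C_P(\mu^{n,\rho})\le C$. Let $C\to1$.
\end{proof}

\begin{rem}
The proof shows that \eqref{eq:main} holds for odd $f$ whenever the $\mu_i$ are Gaussian mixtures with finite Poincar\'e constants. It holds for all $f$ as soon as $\mu^{n,\rho}$ itself is log-concave.
\end{rem}

\subsection{Examples}\label{sec:ex}

For $1\le p\le2$ the measure $\nu_p$ is a log-concave Gaussian mixture \cite{ENT}. An even log-concave probability density $\vphi$ on $\RR$ has Poincar\'e constant at most $\vphi(0)^{-2}$ \cite{Bob}, so $C_P(\nu_p)\le4\Gamma(1+1/p)^2\le4$. The inequalities of Theorem~\ref{th:p} therefore follow from Theorem~\ref{th:GM}.

For $p=1$ we can bypass Lemma~\ref{lem:1d}. The function $g(t)=\sinh(t/2)$ is admissible, and Theorem~\ref{th:weight} becomes
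\begin{equation}\label{eq:laplace}
\int f^2d\nu_1^{n,\rho}\le\sum_{i=1}^n\int\Big(4-\frac{16}{3(1+e^{|x_i|})}\Big)(\partial_if)^2d\nu_1^{n,\rho}\qquad(f\text{ odd}).
\end{equation}
For comparison, $g(t)=t$ gives the weight $1+|x_i|$, which is the source of the logarithm in \cite{BK}.

Combining Theorem~\ref{th:GM} with (A3), we see that coordinate subspaces are extremal among sections.

\begin{corollary}
Let $1\le p\le2$ and let $E\ne\{0\}$ be a linear subspace of $\RR^n$. The probability measure on $E$ with density proportional to $e^{-\|x\|_p^p}$ has Poincar\'e constant at most $C_P(\nu_p)$.
\end{corollary}

Evenness is needed already for $n=1$. Indeed, for $1\le p<2$ the exponential tilts of $\nu_p$ have unbounded Poincar\'e constants; see \cite{GR} and \cite[Section 3.3]{BK}.

Log-concavity of the mixtures is needed too. For $0<\delta<1$, let $\eta_\delta$ have density $\vphi=(1-\delta)\gamma_1+\delta\gamma_{\delta^4}$. Then $\int_{|t|}^\infty u\vphi(u)\,du\le\vphi(t)$. Hence the classical inequality
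\[ \Var_{\eta_\delta}(f)\le\int f'(t)^2\Big(\int_{|t|}^\infty u\vphi(u)\,du\Big)dt \]
gives $C_P(\eta_\delta)\le1$. Now condition $\eta_\delta^4$ on $E=\{x\in\RR^4;\ \sum x_i=0\}$. The result is a mixture of $16$ Gaussian measures on $E$. The weight of the component $\sigma$ is proportional to its original weight times $(\sum\sigma_i^2)^{-1/2}$. This product equals $(1-\delta)^4/2$ when all $\sigma_i=1$, it equals $1/2$ when all $\sigma_i=\delta^4$, and it is $O(\delta)$ otherwise.

As $\delta\to0$, the conditioned measure therefore tends weakly to the average of the Dirac mass at $0$ and the standard Gaussian measure on $E$. For this limit, a bump function of height $1$ and radius $r\to0$ has variance tending to $1/4$ and energy $O(r)$, since $\dim E=3$. By (A3), we conclude that $\sup_\rho C_P(\eta_\delta^{4,\rho})\to\infty$ as $\delta\to0$.

\begin{rem}
Lemma~\ref{lem:1d} uses the mixture structure only through the log-convexity of $s\mapsto\vphi(\sqrt s)$. We do not know whether Theorem~\ref{th:GM} holds for all even log-concave densities with this weaker property.
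\end{rem}

\subsection{The equality case}

We now finish the proof of Theorem~\ref{th:p}. If $F$ is independent of $x_i$, then $\nu_p$ is a factor of $\mu$, so $C_P(\mu)=C_P(\nu_p)$. Conversely, let $1\le p<2$ and suppose that $F$ depends on every coordinate. Assume for contradiction that $C_P(\mu)=C_P(\nu_p)=1/\lambda$.

A finite convex function which is bounded above on a line is invariant under translations along that line. Hence $F(te_i)\to\infty$ as $|t|\to\infty$, for each vector $e_i$ of the canonical basis. Set $\Phi(x)=\|x\|_p^p+F(x)$.

\medskip\noindent\emph{Step 1: there is an odd extremal function.}
For a unit vector $u$, the slope $(\Phi(ru)-\Phi(0))/r$ is continuous in $u$ and non-decreasing in $r$. If $p>1$, it tends to infinity uniformly in $u$. If $p=1$, it eventually exceeds $1$ for each $u$, because either $\|u\|_1>1$ or $u=\pm e_i$. By compactness its minimum over the sphere then eventually exceeds $1$ as well.

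In both cases, convexity provides $b$ and $R$ with $4/b^2<1/\lambda$ such that $q(r)=r^{n-1}e^{-\Phi(ru)}$ satisfies $-q'\ge bq$ for almost all $r\ge R$ and all unit vectors $u$. If $f\in C_c^\infty(\RR^n)$ vanishes on $B(0,R)$, then along each ray
\[ b\int f^2q\,dr\le-\int f^2q'\,dr=2\int f\,\partial_rf\,q\,dr . \]
Thus $\int f^2d\mu\le4b^{-2}\int|\nabla f|^2d\mu$ for such $f$. Multiplying a general $f$ by a cutoff function, we obtain constants $C_0<1/\lambda$ and $A$ such that
\begin{equation}\label{eq:ess}
\int f^2d\mu\le C_0\int|\nabla f|^2d\mu+A\int_{B(0,2R)}f^2d\mu,\qquad f\in C_c^\infty(\RR^n).
\end{equation}
By Theorem~\ref{th:odd} and (A2), there are odd $f_j\in C_c^\infty(\RR^n)$ with $\int f_j^2d\mu=1$ and $\int|\nabla f_j|^2d\mu\to\lambda$. A subsequence converges weakly to some $f$ in the closure $H^1(\mu)$ of $C_c^\infty(\RR^n)$. By Rellich's theorem and \eqref{eq:ess}, $f\ne0$.

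The form $\int(|\nabla f|^2-\lambda f^2)\,d\mu$ is continuous and non-negative on the odd part of $H^1(\mu)$, hence weakly lower semicontinuous there. So it vanishes at $f$. Consequently
\begin{equation}\label{eq:eigen}
\Delta f-\langle\nabla\Phi,\nabla f\rangle=-\lambda f
\end{equation}
in the weak sense: for odd test functions by minimality, and for even ones by parity. Since $\nabla\Phi$ is locally bounded, elliptic regularity gives $f\in W^{2,s}_{\mathrm{loc}}$ for all $s<\infty$. In particular $f$ is $C^1$.

For $p=1$ this already contradicts \eqref{eq:laplace}, whose weights are everywhere smaller than $4$.

\medskip\noindent\emph{Step 2: the case $1<p<2$.}
Let $\vphi$ be the density of $\nu_p$. The operator $u''-p\,\mathrm{sign}(t)|t|^{p-1}u'$ has compact resolvent in $L^2(\nu_p)$. Its first non-zero eigenvalue $-\lambda$ is simple, with an odd increasing eigenfunction $g$. The map $K$ from the proof of Lemma~\ref{lem:1d} is minus its inverse on odd functions. Hence $\lambda^jK^jg_0$ converges in $L^2(\nu_p)$ to a positive multiple of $g$, and so $g(t)/t$ is non-decreasing on $(0,\infty)$. Since $Kg=g/\lambda$, the function $g$ is admissible and $w_{g,\vphi}\equiv1/\lambda$. As $p\ne2$, the differential equation shows that $g(t)/t$ is not constant on any half-line.

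Apply Theorem~\ref{th:weight} to $f$, with all $g_i=g$. There is equality, so \eqref{eq:fibre} is an equality between finite quantities for almost every $\sigma$. Fix such a $\sigma$, and consider Proposition~\ref{prop:gauss} in the variables $x_i/\sigma_i$. For $t>0$ we have $0<k_i(t)<t$, that is, $|t-2k_i(t)|<t$. Moreover $F(te_i+z)\ge2F(te_i/2)-F(-z)\to\infty$ for each $z$, so $Z_i(t)\to0$ as $t\to\infty$.

An even, positive, log-concave function is strictly decreasing in $|t|$ wherever it is below its maximum. Hence $D_i(t)>0$ and $\widetilde w_i(t)<w_i(t)$ for all large $t$. Equality in \eqref{eq:fibre} therefore forces $\partial_if=0$ on $\{x_i>T\}$ for all $i$, for some $T$.

It follows that $f$ is constant on $(T,\infty)^n$, and this constant is zero by \eqref{eq:eigen}. Equation \eqref{eq:eigen} has locally bounded coefficients, so unique continuation \cite[Section 17.2]{Hor} gives $f\equiv0$. This contradiction completes the proof of Theorem~\ref{th:p}. \qed

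\subsection{Light tails}

For $p\le2$, Corollary~\ref{cor:all} follows from Theorem~\ref{th:GM} and the case $\rho=1$. Let $p>2$, and let $\eta$ be the probability measure on $\RR$ with density proportional to $e^{-\Psi}$, where $\Psi(r)=n^{1-p/2}|r|^p$. By scaling, $C_P(\eta)=n^{1-2/p}C_P(\nu_p)$. As observed in \cite[Section 3.4]{BK}, $\eta$ is obtained by conditioning $\nu_p^n$ on the main diagonal. So (A3) gives the lower bound.

For the upper bound we use the two-point comparison of Chen and Wang \cite{CW} and of Andrews and Clutterbuck \cite{AC}. We claim no novelty for this argument. By (A1) and (A2), it suffices to treat the restriction to a ball $B$ of a density $e^{-\Phi}$, where $\Phi=\|\cdot\|_p^p+F$ with $F$ smooth and convex.

For $x\ne y$, write $r=|y-x|/2$ and $e=(y-x)/(2r)$. The inequalities $(|b|^{p-2}b-|a|^{p-2}a)(b-a)\ge2^{2-p}|b-a|^p$ and $\|z\|_p^p\ge n^{1-p/2}|z|^p$ give
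\begin{equation}\label{eq:modulus}
\langle\nabla\Phi(y)-\nabla\Phi(x),e\rangle\ge2\Psi'(r).
\end{equation}
Fix $C>C_P(\eta)$ and take $g$ from Lemma~\ref{lem:1d}. By \eqref{eq:g}, we have $g'\ge1$ and $g''-\Psi'g'\le-g/C$ on $(0,\infty)$.

Let $u\in C^2(\overline B)$ be a Neumann eigenfunction of $\Delta-\langle\nabla\Phi,\nabla\rangle$ for the first non-zero eigenvalue $-\lambda$. For $\eps\ge0$ put
\[ m_\eps=\sup_{x\ne y\in\overline B}\frac{u(y)-u(x)}{2g(r)+\eps} . \]
Then $0<m_0<\infty$, and $m_\eps\to m_0$ as $\eps\to0$. For $\eps>0$ the supremum is attained at a pair $x\ne y$, which maximizes $u(y)-u(x)-2m_\eps g(r)$. Neither point lies on $\partial B$, since the outward normal derivative of this function would be negative there. Hence $\nabla u(x)=\nabla u(y)=m_\eps g'(r)e$.

Moving $x$ and $y$ together in directions orthogonal to $e$, and oppositely along $e$, gives $\Delta u(y)-\Delta u(x)\le2m_\eps g''(r)$. Together with \eqref{eq:modulus}, this yields
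\[ -\lambda m_\eps\big(2g(r)+\eps\big)=-\lambda\big(u(y)-u(x)\big)\le2m_\eps\big(g''-\Psi'g'\big)(r)\le-\frac{2m_\eps g(r)}C . \]
Thus $\lambda C\ge2g(r)/(2g(r)+\eps)\ge m_\eps/m_0$. Letting $\eps\to0$ and then $C\to C_P(\eta)$, we get $1/\lambda\le C_P(\eta)$. This proves Corollary~\ref{cor:all}. \qed

\section{Appendix: approximations}

\noindent\textbf{(A1) Smoothing the perturbation.} An even log-concave function $\rho$ is bounded by $\rho(0)$. If it is not almost everywhere zero, its convolution with a centered Gaussian density of covariance $\eps\,\mathrm{Id}$ is smooth, positive, even, log-concave and bounded by $\rho(0)$. As $\eps\to0$, this convolution tends to $\rho$ at every point of continuity. This means almost everywhere in general, and everywhere if $\rho$ is positive.

\medskip\noindent\textbf{(A2) Test functions.} Let $\mu$ be an absolutely continuous probability measure. Let $w_i\ge0$ be locally bounded functions with $\int_{|x|\le R}w_i\,d\mu=o(R^2)$. If
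\[ \Var_\mu(f)\le\sum_i\int w_i(\partial_if)^2d\mu \]
holds for all $f\in C_c^\infty(\RR^n)$, then it holds for all locally Lipschitz $f$. We see this in three steps.
\begin{itemize}
\item For compactly supported Lipschitz $f$, mollify. The gradients converge boundedly and almost everywhere.
\item For bounded $f$, use $\chi(x/R)f(x)$, where $\chi$ is a smooth cutoff. The term containing $\nabla\chi$ tends to zero by the growth assumption.
\item For general $f$, truncate at the levels $\pm N$, and apply monotone convergence to the formula $\Var_\mu(f)=\frac12\iint(f(x)-f(y))^2d\mu(x)d\mu(y)$.
\end{itemize}
With even mollifiers and cutoffs, all three steps preserve oddness.

\medskip\noindent\textbf{(A3) Subspaces.} Suppose that $\mu^{n,1}$ has a positive continuous density bounded by $Ce^{-c|x|}$. Let $\mu_E$ be the probability measure on a subspace $E$ whose density is proportional to the restriction of that of $\mu^{n,1}$. Take $\rho_j$ proportional to $\exp(-j\,\mathrm{dist}(x,E)^2)$, which is even and log-concave. By dominated convergence, $\mu^{n,\rho_j}\to\mu_E$ weakly. Apply the Poincar\'e inequality to $f\circ P_E$, where $f\in C_c^\infty(E)$ and $P_E$ is the orthogonal projection onto $E$. By (A2), we obtain
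\[ C_P(\mu_E)\le\liminf_{j\to\infty}C_P(\mu^{n,\rho_j}). \]

\end{document}
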